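# A Complete Dichotomy for Evaluating Interlace Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of evaluating the two-variable interlace polynomial $q(G;x,y)$ at every complex algebraic point. On graphs with loops it is computable in polynomial time on the line $x=y$ and at $(2,-1)$ and $(0,-1)$, and it is #P-hard elsewhere. On simple graphs the line $x+y=2$ is the only further tractable set. This completes the classification on the four lines left open by Bläser and Hoffmann in 2008. The result is a special case of an explicit dichotomy for the multivariate interlace polynomial with an arbitrary finite set of algebraic vertex weights. That theorem also classifies the Aigner–van der Holst polynomial and the graph bracket. The proof studies two commutative products on weights, obtained by adding a nonadjacent or an adjacent twin. A weight of infinite projective order yields, by interpolation, either all weights or a curve that is a subgroup for both products. There are only four such curves. When all orders are finite, a comparison of absolute values leaves only tractable weights.

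## 1. Introduction and the dichotomy

Arratia, Bollobás and Sorkin introduced the interlace polynomial in connection with counting Euler circuits [2], and then extended it to two variables [3]:

$$q(G;x,y)=\sum_{S\subseteq V(G)}(x-1)^{\operatorname{rk}A[S]}\,(y-1)^{|S|-\operatorname{rk}A[S]}.$$

Here $A[S]$ is the adjacency matrix of the subgraph induced by $S$. A loop gives a diagonal entry one, and ranks are taken over $\mathbb F_2$.

The definition resembles that of the Tutte polynomial, whose evaluation Jaeger, Vertigan and Welsh classified at every algebraic point [11]. Bläser and Hoffmann [5] proved that $q$ is #P-hard at almost all real algebraic points. They left open the lines

$$y=1,\qquad x+y=2,\qquad y-1=\pm\sqrt2\,(x-1).$$

We classify all complex algebraic points, both with and without loops. We work with Traldi's labeled interlace polynomial [15], which contains $q$ and the other standard interlace polynomials as specializations.

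### 1.1 The input problem and the computational model

A *weight* is a triple $w=(a,b,c)\in\overline{\mathbb Q}^{\,3}$. We write $e_a,e_b,e_c$ for the standard basis.

Let $G$ be a simple graph with a weight $w_v$ at each vertex. A *state* $s$ selects one of the three coordinates at every vertex. Its matrix $M_s$ is obtained from the adjacency matrix as follows:

- a vertex in state $a$ is deleted;
- a vertex in state $b$ is kept with diagonal entry zero;
- a vertex in state $c$ is kept with diagonal entry one.

With $\nu$ denoting nullity over $\mathbb F_2$, and with $0^0=1$, put

$$Z_z(G)=\sum_s z^{\nu(M_s)}\prod_{v}w_v(s_v).$$

This is the labeled interlace polynomial of [15]. It is closely related to Courcelle's multivariate interlace polynomial [10].

Fix $z\in\overline{\mathbb Q}$ and a finite set $W$ of weights. The problem $\operatorname{Int}_z(W)$ asks for $Z_z(G)$, given a simple graph whose weights belong to $W$. All constants in a reduction lie in one fixed number field, whose elements are represented by rational coordinates. FP refers to bit complexity, and hardness is under polynomial-time Turing reductions.

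### 1.2 The dichotomy

A weight is *pure* if at most one of its entries is nonzero.

**Theorem A.** *The problem $\operatorname{Int}_z(W)$ is in FP if one of the following conditions holds, and is #P-hard otherwise.*

- **(T0)** $z=1$.
- **(T1)** *Every weight in $W$ is pure.*
- **(T2)** *$z=-1$, and every weight in $W$ has $c=0$.*
- **(T3)** *$z=-2$, and every weight in $W$ has two equal entries.*
- **(T4)** *$z=2$, and every weight in $W$ has $b+c=0$ or is a multiple of $(-1,1,1)$.*
- **(T5)** *$z=2$, and every weight in $W$ is a multiple of a permutation of $(1,0,0)$, $(1,-1,0)$, $(1,-1,1)$ or $(1,-1,i)$.*

### 1.3 The classical interlace polynomials

**Corollary A.1.** *Let $x,y\in\overline{\mathbb Q}$.*

1. *On graphs with loops allowed, evaluating $q(G;x,y)$ is in FP if $x=y$ or $(x,y)\in\{(2,-1),(0,-1)\}$. It is #P-hard otherwise.*
2. *On simple graphs it is in FP at those points and on the line $x+y=2$. It is #P-hard otherwise.*

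*Proof.* Suppose $x\ne1$, and put $t=x-1$ and $z=(y-1)/t$. Give an unlooped vertex the weight $(1,t,0)$ and a looped vertex the weight $(1,0,t)$, and erase the loops. Then $q=Z_z$.

For $W=\{(1,t,0)\}$, Theorem A gives tractability when $z=\pm1$ or $(z,t)\in\{(-2,1),(2,-1)\}$, and hardness otherwise. Adding $(1,0,t)$ to $W$ removes exactly the case $z=-1$.

For $x=1$ and simple $G$, the value is the independence polynomial at $\lambda=y-1$. It is trivial at $\lambda=0$. For $\lambda\ne0$, the theorem of Kowalczyk and Cai [13] shows that the two-spin partition function with edge matrix $\left(\begin{smallmatrix}1&\lambda^{1/3}\\ \lambda^{1/3}&0\end{smallmatrix}\right)$ is #P-hard on cubic multigraphs. That function is the independence polynomial at $\lambda$ of the graph obtained by deleting looped vertices and merging parallel edges. ∎

The polynomial $Q(G;x)$ of Aigner and van der Holst [1] is $Z_{x-2}(G)$ with all weights $(1,1,1)$. The graph bracket $[G](A,B,d)$ of Traldi and Zulli [16] is $Z_d$ with weight $(0,A,B)$ at unlooped vertices and $(0,B,A)$ at looped vertices. Substitution into Theorem A gives the next statement.

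**Corollary A.2.** *Each polynomial below can be evaluated in polynomial time at the listed points, and is #P-hard at every other algebraic point.*

| Polynomial | Inputs | Tractable points |
|---|---|---|
| $q_N(G;y)=q(G;2,y)$ | simple | $y\in\{-1,0,2\}$ |
| $q_N(G;y)$ | loops allowed | $y\in\{-1,2\}$ |
| $q_R(G;x)=q(G;x,2)$ | simple | $x\in\{0,2\}$ |
| $q_R(G;x)$ | loops allowed | $x=2$ |
| $Q(G;x)$ | simple | $x\in\{0,3\}$ |
| $[G](A,B,d)$ | loops allowed | $AB=0$; $d=1$; $d=-2$ with $A=B$; $d=2$ with $A=-B$ |

### 1.4 Relation to earlier results

The closest earlier classification is that of Bläser and Hoffmann [5], which concerns $q$ over real number fields with loops allowed. Whistler [18] recently treated the rational points on one of their four lines. He proved that $q(G;x,1)$ is #P-hard for rational $x\ne1$, even on looped circle graphs. His reduction needs loops, since that line is tractable on loopless circle graphs. Corollary A.1 covers the other three lines and all nonreal points. It also shows that the line $y=1$ is hard on general simple graphs, apart from $(1,1)$. We do not classify the restriction to circle graphs.

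The evaluation at $(2,-1)$ goes back to Balister, Bollobás, Cutler and Pebody [4]. The identity behind (T3) is the tightness property of Bouchet [6], which Brijder and Hoogeboom [7] use to evaluate transition polynomials.

The points $(2,-1)$ and $(0,-1)$ lie in the region stated to be hard in the arXiv version of [5]. The list of easy diagonal points of the planar Tutte polynomial quoted there omits $-1$. We use no hardness result from [5].

The gadgets in Section 2 are also known. Special cases are the clones and combs of [5], and weighted twin and pendant reductions are due to Traldi [14, 15]. Interpolation goes back to Valiant [17], and arguments based on the projective order of a gadget are standard for Holant problems; see, for example, [8]. Our contribution is to determine what these gadgets generate from an arbitrary set of weights, and to classify each outcome.

Theorem A uses three known hardness results. For a multigraph $H=(U,E)$ and $F\subseteq E$, let $k(F)$ be the number of components of $(U,F)$.

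- **(H1)** For algebraic $Q\notin\{0,1\}$, computing $R_Q(H)=\sum_{F\subseteq E}Q^{k(F)}$ is #P-hard [11]. This sum is $Q^{k(E)}$ times the Tutte polynomial at $(Q+1,2)$.
- **(H2)** Counting the bases of the column matroid of a binary matrix is #P-hard. This theorem is due to Vertigan, and a proof is given by Knapp and Noble [12, Theorem 50].
- **(H3)** Counting the edge sets that connect two specified vertices of a graph is #P-hard [17].

### 1.5 Proof organization

Section 1.6 gives the algorithms. Section 2 introduces three operations on weights. Section 3 closes $W$ under these operations and interpolation, and identifies four hard configurations. Section 4 treats $z=0$ and $z=-2$.

For the other values of $z$, there are two cases. Section 5 assumes that some available weight has infinitely many powers up to scaling. Section 6 assumes that none does. Section 7 assembles the proof.

### 1.6 Polynomial-time algorithms

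**Lemma 1.** *Fix the states of all vertices except $v$. Let $R$ be their matrix, let $\nu=\nu(R)$, and let $u$ be the column of adjacencies of $v$ to the retained vertices.*

1. *If $u$ is outside the column space of $R$, then the states $a,b,c$ at $v$ give nullities $\nu,\nu-1,\nu-1$.*
2. *Otherwise they give $\nu,\nu+1,\nu$ or $\nu,\nu,\nu+1$. The first pattern occurs if $R$ has zero diagonal.*

*Proof.* In the first case, bordering the symmetric matrix $R$ by $u$ raises its rank by two, whatever the new diagonal entry is.

In the second case write $u=Rx$. Row and column operations turn the bordered matrix with diagonal entry $d$ into $R\oplus[d+x^{\mathsf T}Rx]$. If $R$ has zero diagonal, then $x^{\mathsf T}Rx=0$. ∎

The three nullities are therefore always $m,m,m+1$ in some order. Since $2(-2)^m+(-2)^{m+1}=0$, we obtain the following rule:

$$\text{adding a multiple of }(1,1,1)\text{ to one weight does not change }Z_{-2}.\tag{1}$$

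At $z=2$ we can count kernel vectors. The number $2^{\nu(M_s)}$ counts the vectors $x\in\mathbb F_2^{V}$ with $x_v=0$ in state $a$, $(Ax)_v=0$ in state $b$, and $(Ax)_v=x_v$ in state $c$. Exchanging the two sums gives

$$Z_2(G)=\sum_{x\in\mathbb F_2^V}\prod_v h_{w_v}\bigl(x_v,(Ax)_v\bigr),\tag{2}$$

where

$$h_w(0,0)=a+b+c,\qquad h_w(0,1)=a,\qquad h_w(1,0)=b,\qquad h_w(1,1)=c.$$

Because $G$ is simple, we also have

$$\prod_v(-1)^{x_v(Ax)_v}=(-1)^{x^{\mathsf T}Ax}=1.\tag{3}$$

**Proposition 2.** *Each of (T0)–(T5) implies that $\operatorname{Int}_z(W)$ is in FP.*

*Proof.* In (T0) the value is $\prod_v(a_v+b_v+c_v)$. In (T1) at most one state contributes, and Gaussian elimination finds its nullity. In (T2) every contributing matrix is alternating and has even rank, so the value is $\prod_v(a_v-b_v)$. Rule (1) reduces (T3) to (T1).

For (T4), a weight with $b+c=0$ has $h_w(\xi,\eta)=(-1)^{\xi\eta}f(\xi)$, where $f(0)=a$ and $f(1)=b$. The weight $(-1,1,1)$ has $h_w(\xi,\eta)=(-1)^{\xi\eta+\eta}$. By (3), the summand in (2) is a product of functions of single bits $x_v$. The sum therefore factors.

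For (T5), scale each weight to its listed form. The support of $h_w$ has two or four points, and its nonzero values are powers of $i$. In the four-point case their product is $\pm1$. Thus $h_w$ is the indicator of an affine subspace times a phase $i^{P}$, where $P$ is a quadratic polynomial over $\mathbb Z/4\mathbb Z$ with even cross term. These are the affine functions of [9]. Sums of their products, subject to linear equations over $\mathbb F_2$, are computable in polynomial time [9]. This applies to (2). ∎

## 2. Gadgets and their products

Let $w=(a,b,c)$ and $w'=(a',b',c')$. Define

$$\begin{aligned}
w\circ w'&=(aa'+cc',\;\; ab'+ba'+bc'+cb'+zbb',\;\; ac'+ca'),\\
w\bullet w'&=(aa'+bb',\;\; ab'+ba',\;\; ac'+ca'+bc'+cb'+zcc'),\\
w\triangleleft w'&=(aa'+ac'+(za+b+c)b',\;\; ba'+cc',\;\; ca'+bc').
\end{aligned}$$

**Lemma 3.** *Let $v,v'$ have weights $w,w'$. The value $Z_z$ is unchanged if $v'$ is deleted and $v$ receives the weight*

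1. *$w\circ w'$, when $v,v'$ are nonadjacent and have the same neighbors;*
2. *$w\bullet w'$, when they are adjacent and have the same other neighbors;*
3. *$w\triangleleft w'$, when $v$ is the only neighbor of $v'$.*

*Proof.* By bilinearity, it suffices to examine pairs of states. For twins, state $a$ at either vertex leaves the other vertex with its own state.

Consider nonadjacent twins. States $(b,b)$ give two equal rows and columns, and hence $ze_b$. In states $(b,c)$, adding the first row and column to the second splits off the block $[1]$ and leaves $e_b$. In states $(c,c)$, the two-vertex block is invertible. Its Schur complement changes the remaining matrix by $2uu^{\mathsf T}=0$, where $u$ is the common adjacency column. This gives $e_a$.

For adjacent twins, the same computations apply with $b$ and $c$ exchanged.

Finally let $v'$ be pendant. State $a$ at $v'$ has no effect. State $c$ can be eliminated, and it toggles the diagonal entry at $v$ if $v$ is present. State $b$ gives a zero row if $v$ is absent. If $v$ is present, it forms an invertible block with $v$, whose elimination leaves the other entries unchanged. These rules give the third formula. ∎

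The products $\circ$ and $\bullet$ are commutative and associative, with common identity $e_a$. Exchanging $b$ and $c$ exchanges the two products. Each has three multiplicative linear forms, which we call its *characters*:

$$\begin{array}{llll}
\circ:&\quad a+c,&\quad a-c,&\quad a+zb+c;\\
\bullet:&\quad a+b,&\quad a-b,&\quad a+b+zc.
\end{array}\tag{4}$$

For $z\neq0$, the characters of either product form a coordinate system. The invertible weights modulo scalars then form a two-dimensional algebraic torus.

We will also use the identity

$$(a,b,c)\triangleleft e_c=(a,c,b).\tag{5}$$

## 3. Interpolation and four hard configurations

### 3.1 Available weights

A weight $w^*$ is a *limit* of $w$, for one of the two twin products, if every homogeneous polynomial that vanishes on all positive powers of $w$ also vanishes at $w^*$.

Let $\mathcal C$ be the smallest set of weights that contains $W\cup\{e_a\}$ and is closed under scalar multiples, the three operations of Section 2, and limits. We regard nonzero weights as points of the projective plane. When we say that $\mathcal C$ contains a line or a curve, we mean that it contains all its algebraic points.

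**Lemma 4.** *For every finite $W'\subseteq\mathcal C$, the problem $\operatorname{Int}_z(W')$ reduces to $\operatorname{Int}_z(W)$.*

*Proof.* Only finitely many closure steps are needed, so we may add one weight at a time. A vertex of weight $e_a$ can be deleted, and scalars can be factored out. Lemma 3 handles the three operations.

Suppose that a limit $w^*$ of an available weight $w$ occurs $m$ times in an instance. Putting a variable weight $X$ at these vertices gives a homogeneous polynomial $P(X)$ of degree $m$. Let $\mathbf m(X)$ be the vector of all $N=\binom{m+2}{2}$ monomials of that degree.

Multiplication by $w$ is linear, so $\mathbf m(w^{k+1})=L\,\mathbf m(w^k)$ for a matrix $L$ independent of $k$. Hence the vectors with $1\le k\le N$ span all the $\mathbf m(w^k)$. By the definition of a limit, there are coefficients $\lambda_k$ with

$$\mathbf m(w^*)=\sum_{k=1}^N\lambda_k\,\mathbf m(w^k),\qquad\text{and so}\qquad P(w^*)=\sum_{k=1}^N\lambda_kP(w^k).$$

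The coefficients are found from a linear system of polynomial dimension and bit length. The value $P(w^k)$ is obtained by replacing each marked vertex with $k$ twins. ∎

We use two standard facts about algebraic groups. A nonempty closed subsemigroup is a subgroup, and an infinite closed subgroup of a torus contains a one-dimensional subtorus. For $z\neq0$, the limit rule therefore has the following consequences for either product.

- **(L1)** If $\mathcal C$ contains an invertible weight of infinite projective order, then it contains the projective closure of a one-dimensional subtorus.
- **(L2)** If $\mathcal C$ contains a nonempty Zariski-open set, then it contains every weight.

For (L2), the open set contains a point with characters $(1,2^j,3^k)$ for some $j,k\ge1$. The powers of this point are Zariski dense.

Finally, if $\mathcal C$ contains the line $b=0$, then it contains $e_c$. By (5) it then contains the line $c=0$.

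### 3.2 The line $c=0$

Let $B$ be a binary matrix with row set $U$ and column set $E$, and form its bipartite graph. Give the vertices in $U$ weight $e_b$, and those in $E$ weight $(1,t,0)$. If $B_F$ denotes the columns in $F$, the value of this instance is

$$\sum_{F\subseteq E}t^{|F|}z^{|U|+|F|-2\operatorname{rk}B_F}.\tag{6}$$

If $B$ is the binary incidence matrix of a multigraph $H$, then $\operatorname{rk}B_F=|U|-k(F)$. For $z\neq0$ and $t=1/z$, expression (6) becomes

$$z^{-|U|}R_{z^2}(H).\tag{7}$$

**Lemma 5.** *If $z\ne\pm1$ and $\mathcal C$ contains the line $c=0$, then $\operatorname{Int}_z(W)$ is #P-hard.*

*Proof.* For $z\ne0$, use (7) and (H1). For $z=0$, take $B$ of full row rank and $t=1$. Then (6) counts the bases of its column matroid, and (H2) applies. ∎

**Lemma 6.** *If $z=-1$ and $\mathcal C$ contains both the line $c=0$ and a weight with $c\neq0$, then $\operatorname{Int}_z(W)$ is #P-hard.*

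*Proof.* The available weights span the whole space. Since $Z_z$ is linear in each weight, three queries suffice to place $e_c$ at a single vertex.

Given $H$ with two specified vertices, use its incidence instance with $t=-1$. Add one vertex of weight $e_c$ adjacent to the two specified vertices. Its column lies in the span of $B_F$ exactly when $F$ connects them.

By Lemma 1, the new vertex leaves the nullity unchanged in that case, and lowers it by one otherwise. If $K$ edge sets connect the two vertices, the value is $(-1)^{|U|}(2K-2^{|E|})$. Now apply (H3). ∎

### 3.3 A conic at $z=4$

**Lemma 7.** *If $z=4$ and $\mathcal C$ contains the conic $ab+bc+ca=0$, then $\operatorname{Int}_z(W)$ is #P-hard.*

*Proof.* Fix a graph. By (1), its value $Z_{-2}$ is a multilinear form in vertex weights taken from $Y=\overline{\mathbb Q}^{\,3}/\langle(1,1,1)\rangle$. Thus $Z_{-2}\otimes Z_{-2}$ is multilinear in one element of $Y\otimes Y$ per vertex.

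In $Y$ we have $e_c=-e_a-e_b$. For $u=(\alpha,\beta,0)$ this gives

$$u\otimes u=(\alpha^2-\alpha\beta)\,e_a\otimes e_a+(\beta^2-\alpha\beta)\,e_b\otimes e_b+\alpha\beta\,e_c\otimes e_c.$$

Expand this identity at every vertex. The two copies then have the same state, which contributes $4^{\nu}$. Hence $Z_{-2}^2$, with weights $(\alpha_v,\beta_v,0)$, equals $Z_4$ with weights

$$(\alpha_v^2-\alpha_v\beta_v,\;\;\beta_v^2-\alpha_v\beta_v,\;\;\alpha_v\beta_v).$$

These weights lie on the conic. Applying (7) at $-2$, we can therefore compute $R_4(H)^2$. Since $R_4(H)$ is a positive integer, we can recover it, and (H1) applies. ∎

### 3.4 A line at $z=2$

Let $\Lambda$ be the line $b+c=0$.

**Lemma 8.** *If $z=2$ and $\mathcal C$ contains both $\Lambda$ and a weight not allowed in (T4), then $\operatorname{Int}_z(W)$ is #P-hard.*

*Proof.* First suppose that $\mathcal C$ contains the line $a+c=0$. In the incidence graph of $H$, give $U$ the weight $(1,1,-1)$ and give $E$ the weight $(1,2,-1)$. The corresponding functions $h_w$ are $(-1)^{\xi\eta}$ and $(-1)^{\xi\eta}2^{1-\eta}$. By (2) and (3), the value is

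$$2^{|E|}\sum_{x\in\mathbb F_2^U}2^{\#\{uv\in E\,:\,x_u=x_v\}}=2^{|E|}R_2(H).$$

This is hard by (H1). The line $a+b=0$ also suffices, because it contains $e_c$ and (5) maps it to the line $a+c=0$.

Now let $w\in\mathcal C$ be outside (T4). Then $w\notin\Lambda$, and at least one of $a+c$ and $a+b$ is nonzero. The rest of the argument is symmetric in $b,c$, so assume $a+c\ne0$.

In $\circ$-character coordinates, $\Lambda$ consists of the triples $(\lambda,\mu,\mu)$. Therefore $\Lambda\circ w$ is the line $\ell$ through $w$ and $(1,-1,1)$. If $\ell$ is the line $a+b=0$, we are done.

Otherwise, all but finitely many $w'\in\ell$ lie outside $\Lambda$ and have $a+b\neq0$. For each such point, $\Lambda\bullet w'$ is the line through $w'$ and $(1,1,-1)$. The point $(1,1,-1)$ is not on $\ell$, because $\ell$ meets $\Lambda$ only in $(1,-1,1)$. These lines thus cover the plane outside finitely many lines. By (L2), every weight is available. ∎

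## 4. The values $z=0$ and $z=-2$

**Proposition 9.** *If $z=0$ and (T1) fails, then $\operatorname{Int}_z(W)$ is #P-hard.*

*Proof.* A weight with $b(a+c)=c(a+b)=0$ is pure or is a multiple of $(-1,1,1)$. The $\circ$-square of $(-1,1,1)$ is $(2,0,-2)$. Hence $\mathcal C$ contains a weight $w$ with $b(a+c)\ne0$ or $c(a+b)\neq0$.

By Lemma 5, it suffices to obtain one of the lines $b=0$ and $c=0$. By symmetry, assume $b(a+c)\ne0$. Put $p=a+c$ and $p'=a-c$. The $\circ$-powers of $w$ are

$$w^k=\Bigl(\tfrac12(p^k+p'^k),\;\;kp^{k-1}b,\;\;\tfrac12(p^k-p'^k)\Bigr).$$

Suppose $p'\ne0$. The coordinates $(p'/p,\,b/p)$ identify the projective unit group with the product of the multiplicative and additive groups. A closed subgroup contains the unipotent part of each of its elements. Since $b\neq0$, the limits of $w$ include all $(1,t,0)$, and hence the line $c=0$.

If $p'=0$, the powers are dense in the line $a=c$. This line contains $(1,0,1)$, whose $\bullet$-powers $(1,0,k)$ are dense in the line $b=0$. ∎

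From now on $z\ne0$. Call $\mathcal C$ *periodic* if each of its weights has only finitely many powers up to scaling, for both twin products. In that case the ratio of two nonzero characters of the same product is a root of unity. In particular:

**(M)** For each weight in $\mathcal C$, the nonzero values in either row of (4) have equal absolute value.

Put $D=i\mathbb R\cup\{1,-1\}$. Comparing the first two characters in each row gives

$$(1,b,c)\in\mathcal C\quad\Longrightarrow\quad b,c\in D.\tag{8}$$

**Lemma 10.** *Suppose $z\neq0$ and $\mathcal C$ is periodic. If $(1,t,0)\in\mathcal C$ with $t\ne0$, then*

$$(z,t)\in\{(-2,1),\,(-1,1),\,(1,-1),\,(2,-1)\}.$$

*Proof.* Let $w=(1,t,0)$ and $\eta=1+zt$. Then $\eta\ne1$, and (M) gives $\eta=0$ or $|\eta|=1$. In particular, $1+\eta$ is zero or has positive real part.

We have $w\circ w=(1,t(1+\eta),0)$, so both $t$ and $t(1+\eta)$ belong to $D$. If $t=\pm1$, this forces $1+\eta\in\{0,1\}$. Then $zt\in\{-2,-1\}$, which gives the four listed pairs.

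Suppose $t$ is purely imaginary. Then $1+\eta$ must be real, so again $\eta\in\{0,-1\}$. The weight $w\triangleleft w=(\eta+t^2,t,0)$ has $\circ$-characters $\eta+t^2$ and $2\eta-1+t^2$. Since $t^2<0$, these are distinct negative numbers. This contradicts (M). ∎

**Proposition 11.** *If $z=-2$ and (T3) fails, then $\operatorname{Int}_z(W)$ is #P-hard.*

*Proof.* By (1), we may replace each $(a,b,c)\in W$ with $(a-c,b-c,0)$. The closure $\mathcal C$ of the new set lies in the line $c=0$.

A weight with three distinct entries becomes a nonzero multiple of $(1,t,0)$ with $t\notin\{0,1\}$. By Lemma 10, $\mathcal C$ is not periodic. Some weight therefore has infinitely many projective powers in the line $c=0$. Its limits fill that line, and Lemma 5 applies. ∎

## 5. Infinite projective order

**Proposition 12.** *Suppose $z\notin\{0,1,-2\}$ and $\mathcal C$ is not periodic. Then at least one of the following holds:*

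1. *$\mathcal C$ contains the line $c=0$;*
2. *$z=2$ and $\mathcal C$ contains the line $b+c=0$;*
3. *$z=4$ and $\mathcal C$ contains the conic $ab+bc+ca=0$.*

*Proof.* The line $b=0$ also implies the first conclusion. We may therefore exchange the two twin products freely.

**Obtaining a subtorus.** Take a weight with infinitely many projective powers for one product. If it is invertible, apply (L1).

Otherwise exactly one of its characters vanishes. Its limits then fill the line $\ell$ on which that character is zero. Since $z\ne1$, no form in one row of (4) is proportional to a form in the other row. Thus all but finitely many points of $\ell$ are invertible for the other product.

Some ratio of the characters of that other product is nonconstant on $\ell$. At some invertible algebraic point it takes an integer value greater than one. That point has infinite order, so (L1) applies again.

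We may now assume that $\mathcal C$ contains the closure $\Gamma$ of a one-dimensional $\circ$-subtorus. This is an irreducible curve through $e_a$.

**The second group structure.** Let $\Gamma'$ be the set of $\bullet$-invertible points of $\Gamma$. The set $\Gamma'\bullet\Gamma'$ is irreducible and constructible, and it contains $\Gamma'$.

If it is dense in the plane, then it contains a nonempty open set. Each algebraic point of that set has an algebraic preimage, so (L2) makes every weight available.

Otherwise its closure is $\Gamma$. Then $\Gamma'$ is a closed irreducible subsemigroup of the $\bullet$-torus, and hence a one-dimensional subtorus. So near $e_a$, the curve $\Gamma$ is a one-parameter subgroup for both products.

**Comparing the two parametrizations.** Work in the affine chart $a=1$, and let $(\beta,\gamma)$ be the tangent direction at $e_a$ in the coordinates $(b,c)$. The $\circ$-subgroup with this tangent has characters proportional to

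$$\bigl(e^{\gamma\tau},\;e^{-\gamma\tau},\;e^{(\gamma+z\beta)\tau}\bigr).$$

If $\gamma=0$, its closure is the line $c=0$. If $\beta=0$, its closure is the line $b=0$.

Otherwise put $\kappa=\beta/\gamma$. Eliminating $\tau$ gives $b=f_\kappa(c)$ near the origin, where

$$\begin{aligned}
f_\kappa(s)&=\frac{1+s}{z}\left[\Bigl(\frac{1+s}{1-s}\Bigr)^{z\kappa/2}-1\right]\\
&=\kappa\left(s+\frac{z\kappa+2}{2}\,s^2+\frac{(z\kappa+1)(z\kappa+2)}{6}\,s^3+O(s^4)\right).
\end{aligned}$$

The $\bullet$-parametrization of the same curve gives $c=f_{1/\kappa}(b)$. Hence

$$f_{1/\kappa}\bigl(f_\kappa(s)\bigr)=s.\tag{9}$$

The coefficient of $s^2$ on the left is $(z+2)(\kappa+1)/2$. Since $z\ne-2$, we get $\kappa=-1$.

Now write $f_{-1}(s)=-(s+As^2+Bs^3+\cdots)$, with $A=(2-z)/2$ and $B=(1-z)(2-z)/6$. The coefficient of $s^3$ on the left of (9) is

$$2(B-A^2)=\frac{(2-z)(z-4)}{6}.$$

Thus $z=2$ or $z=4$. At $z=2$ we have $f_{-1}(s)=-s$, so $\Gamma$ is the line $b+c=0$. At $z=4$ we have $f_{-1}(s)=-s/(1+s)$, so $\Gamma$ is the conic $ab+bc+ca=0$. ∎

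## 6. Finite projective orders

Throughout this section, $z\notin\{0,1,-2\}$ and $\mathcal C$ is periodic.

### 6.1 Weights with a zero entry

**Lemma 13.** *If a weight in $\mathcal C$ has a zero entry and is not pure, then either*

- *$z=-1$ and it is a multiple of $(1,1,0)$; or*
- *$z=2$ and it is a multiple of a permutation of $(1,-1,0)$.*

*Proof.* Lemma 10 handles $c=0$.

Next let $w=(1,0,t)$ with $t\ne0$. Then $w\triangleleft w=(1+t,t^2,t)$. If $t=1$ or $t$ is purely imaginary, the real part of $t/(1+t)$ lies strictly between zero and one. This contradicts (8), so $t=-1$.

Hence $(0,1,-1)\in\mathcal C$, and its $\circ$-square is $(1,z-2,0)$. Lemma 10 allows $z-2\neq0$ only when $z=1$, which is excluded. Thus $z=2$.

Finally let $w=(0,b,c)$ with $bc\ne0$. Its two squares are

$$w\circ w=\bigl(c^2,\;b(zb+2c),\;0\bigr),\qquad w\bullet w=\bigl(b^2,\;0,\;c(zc+2b)\bigr).$$

If $z\ne2$, the second square must be pure, so $b=-zc/2$. The first square is then proportional to $(1,t,0)$ with $t=z(z^2-4)/4\ne0$. Lemma 10 requires $(z,t)=(-1,1)$, but $z=-1$ gives $t=3/4$.

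If $z=2$ and $b+c\ne0$, the previous cases give $c^2=-2b(b+c)$ and $b^2=-2c(b+c)$. Subtracting yields $b^2=c^2$, so $b=c$. Then $c^2=-4c^2$, which is impossible. Therefore $z=2$ and $b+c=0$. ∎

### 6.2 Weights with no zero entry

**Lemma 14.** *If $z\ne2$, every weight in $\mathcal C$ has a zero entry.*

*Proof.* Suppose $w=(1,b,c)\in\mathcal C$ with $bc\ne0$.

**Case 1: $c=\pm1$.** Exactly one of the first two $\circ$-characters vanishes. Take a $\circ$-power in which all nonzero characters are equal. It is proportional to

$$(1,0,c)\qquad\text{or}\qquad(1,-2c/z,c).$$

Lemma 13 excludes the first weight. For the second, (8) and $z\neq\pm2$ force $z=i\tau$ with $\tau$ real and nonzero. Two of its $\bullet$-characters are then

$$1+ic\cdot\frac2\tau\qquad\text{and}\qquad1+ic\Bigl(\frac2\tau+\tau\Bigr).$$

They are nonzero and have different absolute values, contrary to (M).

**Case 2: $b=\pm1$.** The same argument with the products exchanged shows that $(1,b,0)\in\mathcal C$. By Lemma 13, $z=-1$ and $b=1$. By Case 1, $c$ is purely imaginary. The $\bullet$-characters $2$ and $2-c$ of $w$ now violate (M).

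**Case 3: $b$ and $c$ are purely imaginary.** By the first two cases, every normalized weight in $\mathcal C$ without a zero entry has this form. Put $p=1+c$ and $r=1+zb+c$. Then

$$w\circ w=\bigl(1+c^2,\;b(p+r),\;2c\bigr).$$

If this square has no zero entry, then $p+r$ is real and nonzero. Since $p$ is not real, $r\ne0$, so $|r|=|p|$. These conditions force $r=1-c$.

If the square has a zero entry, Lemma 13 makes it pure. Then $c=\pm i$ and $r=-p$. We have obtained two alternatives:

$$zb=-2c,\qquad\text{or}\qquad c=\pm i\ \text{ and }\ zb=-2(1+c).\tag{10}$$

The square $w\bullet w$ is not a multiple of $(1,1,0)$, because $1+b^2\neq2b$. The same reasoning therefore gives

$$zc=-2b,\qquad\text{or}\qquad b=\pm i\ \text{ and }\ zc=-2(1+b).\tag{11}$$

In both (10) and (11), the first alternative makes $z$ real and the second makes it nonreal. The two first alternatives together give $z^2=4$, which is excluded.

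The two second alternatives give $c(1+c)=b(1+b)$, so $b=c=\pm i$. Then

$$w\triangleleft w=(-3-b,\;b-1,\;b-1).$$

The ratio of its second entry to its first is $(1-2b)/5\notin D$. This contradicts (8). ∎

### 6.3 The periodic sets are tractable

**Proposition 15.** *Under the assumptions of this section, $W$ satisfies (T1), (T2), (T4) or (T5).*

*Proof.* Suppose first that $z\ne2$. By Lemmas 13 and 14, every weight in $\mathcal C$ is pure, except possibly multiples of $(1,1,0)$ when $z=-1$. If that exception occurs, then $e_c\notin\mathcal C$, since otherwise (5) would give $(1,0,1)$. Thus (T1) or (T2) holds.

Now let $z=2$. By Lemma 13, the weights with a zero entry are allowed in (T5). Consider $(1,b,c)\in\mathcal C$ with $bc\neq0$, and recall that $b,c\in D$.

- If $c=1$, its $\circ$-characters are $2,0,2+2b$. Condition (M) forces $b=-1$.
- If $c=-1$, they are $0,2,2b$. Condition (M) forces $b^4=1$.
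- If $b=\pm1$, the symmetric conclusions hold.
- If $b,c$ are purely imaginary, then $|1+2b+c|=|1+c|$, which forces $c=-b$.

Every weight in $\mathcal C$ is therefore allowed in (T5), apart from multiples of

$$u=(1,b,-b),\qquad b\in i\mathbb R\setminus\{0,i,-i\}.$$

If no such $u$ occurs, then (T5) holds. Suppose one occurs, and suppose that some $w\in\mathcal C$ is outside (T4). As in Lemma 8, we may assume by symmetry that its $\circ$-characters $(p_1,p_2,p_3)$ satisfy $p_1\ne0$. Also $p_2\neq p_3$, because $w\notin\Lambda$.

The characters of $u\circ w$ are proportional to

$$(\zeta p_1,\,p_2,\,p_3),\qquad\zeta=\frac{1-b}{1+b}.$$

Here $\zeta^4\ne1$, by the restriction on $b$. Both $w$ and $u\circ w$ lie outside $\Lambda$, so both are allowed in (T5).

For either weight, the ratios of nonzero characters are thus roots of unity in $\mathbb Q(i)$, and hence fourth roots of unity. One of $p_2,p_3$ is nonzero, so comparing the two weights gives $\zeta^4=1$. This contradiction proves (T4). ∎

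## 7. Complete coverage

*Proof of Theorem A.* Proposition 2 gives the algorithms. Suppose that none of (T0)–(T5) holds. In particular $z\neq1$.

Propositions 9 and 11 give hardness at $z=0$ and $z=-2$. For every other value of $z$, Proposition 15 shows that $\mathcal C$ is not periodic. Proposition 12 then places us in one of the following cases.

| Curve contained in $\mathcal C$ | Value of $z$ | Source of hardness |
|---|---|---|
| $c=0$ | $z\ne-1$ | Lemma 5 |
| $c=0$ | $z=-1$ | Lemma 6, since (T2) fails |
| $b+c=0$ | $z=2$ | Lemma 8, since (T4) fails |
| $ab+bc+ca=0$ | $z=4$ | Lemma 7 |

Each hardness proof uses finitely many fixed weights from $\mathcal C$. Lemma 4 replaces them with weights from $W$, and every resulting oracle instance is a simple graph. Hence $\operatorname{Int}_z(W)$ is #P-hard. ∎
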